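\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cL{{\mathcal L}}
\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cT{{\mathcal T}}
\newcommand\area{\operatorname{Area}}
\newcommand\ph{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\De{\Delta}

\begin{document}

\title{The Lagrange Spectrum of hyperelliptic components in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lagrange spectrum of the hyperelliptic component with total cone angle $2\pi m$ outside an interval of length $O(m^{-2})$. Its first two elements are $m\sqrt5$ and $m\sqrt5+1$, and it contains every real number beyond $m\sqrt5+1+O(m^{-2})$. After translation, these spectra therefore converge to $\{0\}\cup[1,+\infty)$. The main tool is a formula expressing Lagrange values through two discrete heat equations, one running forward and one running backward in time.
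\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $\alpha$, consider $\limsup_{q\to\infty}(q\cdot\mathrm{dist}(q\alpha,\ZZ))^{-1}$. The finite values of this quantity form the classical Lagrange spectrum $\cL$. Read from left to right, $\cL$ has three parts (see \cite{CF}).
\begin{enumerate}
\item A discrete sequence starts at $\sqrt5$ and accumulates at $3$ (Markoff).
\item In a transition region, the Hausdorff dimension of $\cL\cap[0,t]$ grows continuously from $0$ to $1$ (Moreira \cite{Mo}).
\item The half-line $[6,+\infty)$ lies in $\cL$ (Hall \cite{H}). The largest half-line in $\cL$, called \emph{Hall's ray}, starts at $c_F=4.5278\ldots$ (Freiman).
\end{enumerate}
Hubert, Marchese and Ulcigrai \cite{HMU} attached a Lagrange spectrum to every closed $\mathrm{SL}(2,\RR)$-invariant locus of translation surfaces. They proved that it is closed, and that it contains a half-line if the locus contains a square-tiled surface. Boshernitzan and Delecroix \cite{BD} found the minimum for interval exchanges, and pointed out that nothing as precise as (1), (2), (3) is known in that setting. In this paper we locate all three parts for hyperelliptic components, with an error which tends to zero as the genus grows.

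\subsection{Lagrange spectra of translation surfaces}

Let $\gamma$ be a saddle connection on a translation surface $X$. Its \emph{width} $x(\gamma)$ and \emph{height} $y(\gamma)$ are the absolute values of the real and imaginary parts of its period. We put $\area(\gamma)=x(\gamma)y(\gamma)$ and
$$
L(X)=\limsup_{y(\gamma)\to\infty}\frac{\area(X)}{\area(\gamma)}.
$$
The spectrum $\cL(\mathcal I)$ of an invariant locus $\mathcal I$ is the set of finite values of $L$ on $\mathcal I$. We use two results of \cite{HMU}: the set $\cL(\mathcal I)$ is closed, and Vorobets' identity
\begin{equation}\label{vor}
L(X)=\limsup_{t\to+\infty}\frac{2\area(X)}{\mathrm{Sys}^2(\mathcal F_tX)}
\end{equation}
holds, where $\mathcal F_t$ is the Teichm\"uller flow and $\mathrm{Sys}$ is the length of the shortest saddle connection. The number $L(X)$ is also the Lagrange constant of the interval exchange associated to $X$.

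For $m\geq3$ let $\cC_m$ be the hyperelliptic component with total cone angle $2\pi m$ (see \cite{KZ}). Thus $\cC_{2g-1}=\mathcal H^{hyp}(2g-2)$ and $\cC_{2g}=\mathcal H^{hyp}(g-1,g-1)$. It corresponds to the symmetric permutation of $m+1$ intervals.

\subsection{Hall's ray and the bottom of the spectrum}

Our main result is the following.

\begin{thm}\label{ray}
There is an absolute constant $C_*$ such that, for every $m\geq3$,
$$
\left[m\sqrt5+1+C_*m^{-2},+\infty\right)\subset\cL(\cC_m).
$$
\end{thm}

The second theorem shows that the number $m\sqrt5+1$ is optimal.

\begin{thm}\label{gap}
For every $m\geq3$ we have $\cL(\cC_m)\cap[0,m\sqrt5+1]=\{m\sqrt5,\ m\sqrt5+1\}$.
\end{thm}

\begin{cor}
The discrete part of $\cL(\cC_m)$ ends, the Hausdorff dimension passes from $0$ to $1$, and Hall's ray begins, all at $m\sqrt5+1+O(m^{-2})$. The sets $\cL(\cC_m)-m\sqrt5$ converge to $\{0\}\cup[1,+\infty)$ in the Hausdorff distance.
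\end{cor}

The half-line of Theorem \ref{ray} also lies in the spectrum of all exchanges of $m+1$ intervals and, for $m=2g-1$, in the spectrum of all surfaces of genus $g$. Both have minimum $m\sqrt5$ by \cite{BD}, so they are now known outside an interval of length $1+O(m^{-2})$. We do not describe $\cL(\cC_m)$ inside the remaining interval of length $O(m^{-2})$, and we do not treat the non-hyperelliptic components individually.

\subsubsection{Relations with other results in the literature}

Boshernitzan and Delecroix \cite{BD} proved that $m\sqrt5$ is the smallest Lagrange constant of an exchange of $m+1$ intervals, and that it is followed by a gap of length at least $\ep_0/m$. The case of three intervals is due to Ferenczi \cite{F}. Hall's ray exists for every Veech surface \cite{AMU}, and the spectra of some square-tiled surfaces are studied in \cite{HLMU}. To our knowledge, the best previous half-line in $\cL(\cC_m)$ comes from the inclusion $m\cL\subset\cL(\cC_m)$. It starts at $mc_F$, more than twice the minimum.

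We use the veering triangulations of Agol \cite{A} and Gu\'eritaud \cite{G}. The lower bound for the area of a veering triangle is in \cite{BD}, where it is traced back to N.~E.~Smith. The flips of \S\ref{sec:formula} are instances of the diagonal changes of Ferenczi--Zamboni \cite{FZ} and Delecroix--Ulcigrai \cite{DU}. The nested construction in Lemma \ref{tune} follows the pattern of Hall's argument and of the blenders of Bonatti and D\'iaz \cite{BoD}.

\subsection{The mechanism}

The value $m\sqrt5$ comes from covers of the golden torus. We perturb such a cover by Dehn twists in one small cylinder. A twist adds one unit of area, which then spreads over the surface by diffusion, in a time of order $m^2$. If another twist occurs before the diffusion is complete, the Lagrange value increases by an amount which depends on the waiting time. Changing that time by one step changes the increase by a fraction $O(m^{-2})$ only. Hence very rare twists are enough to produce whole intervals of values.

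\subsection*{Structure of the paper}

In \S\ref{sec:back} we collect facts on veering triangulations. In \S\ref{sec:formula} we prove the formula for Lagrange values and estimate its heat kernel. Theorem \ref{ray} is proved in \S\ref{sec:ray} and Theorem \ref{gap} in \S\ref{sec:gap}. Throughout,
$$
\ph=\frac{1+\sqrt5}2,\qquad\tau=\frac1\ph,\qquad M=m\sqrt5 .
$$

\section{Background: veering triangulations and flips}\label{sec:back}

\subsection{Veering triangles}

A triangle $\De$ with no horizontal or vertical side is \emph{veering} if its three slopes do not all have the same sign. The side whose sign differs from the other two is the \emph{middle} side $s$. The others are the \emph{wide} side $w$ and the \emph{tall} side $t$, with
$$
x(w)=x(s)+x(t),\qquad y(t)=y(s)+y(w).
$$
Let $p,q,r$ be the areas of $w,t,s$, and put
$$
\alpha=\frac{x(t)}{x(s)},\qquad\beta=\frac{y(w)}{y(s)},\qquad z=\frac{x(t)}{x(w)},\qquad\ep(\De)=2\area(\De)-\sqrt5 .
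$$
Then $p=r(1+\alpha)\beta$ and $q=r\alpha(1+\beta)$. From $2\area(\De)=x(w)y(t)-x(t)y(w)$ we get
\begin{equation}\label{tri}
2\area(\De)=r(1+\alpha+\beta)=\frac qz-pz=\sqrt{(p-q)^2+2r(p+q)+r^2}.
\end{equation}

\begin{lem}\label{triangle}
If $p,q,r\geq1$, then $\ep=\ep(\De)\geq0$ and the following holds.
\begin{enumerate}
\item We have $|\log(\alpha/\tau)|\leq\ph^2\ep$. If $\alpha\leq\tau$ then $\tau/\alpha-1\leq\ep$.
\item If $\alpha\geq1$ or $\alpha\leq1/2$ then $\ep>1/4$.
\item We have $\area(\De)^2\geq\max(p,q,r)$ and $4\area(\De)^2\geq r^2+4r$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{tri}, $2\area(\De)=r\alpha+q/\alpha=r(1+\alpha)+p/(1+\alpha)$. So $\ep\geq f(1/\alpha)$ and $\ep\geq f(1+\alpha)$, where $f(u)=u+1/u-\sqrt5\geq\tau(u-\ph)$. This gives $\ep\geq0$, (1) and (2). For (3), use \eqref{tri} and $(p-q)^2+2(p+q)+1=(p-q-1)^2+4p$.
\end{proof}

\subsection{Flips}

A \emph{veering triangulation} is a triangulation by saddle connections whose triangles are all veering. For $X\in\cC_m$ it has $2m$ triangles. Suppose that $X$ has no horizontal or vertical saddle connection. Then, for all but countably many $t$, the triangles inscribed in singularity-free squares of $\mathcal F_tX$ form a veering triangulation (see \cite{G,BD}). Being canonical, it is invariant under the hyperelliptic involution.

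Let an edge $w$ be wide in both adjacent triangles $(w,s_1,t_1)$ and $(w,s_2,t_2)$, where sides are listed as wide, middle, tall. A \emph{flip} replaces $w$ by the other diagonal $d$ of their convex union. We have
$$
x(d)=|x(s_1)-x(t_2)|,\qquad y(d)=y(s_1)+y(t_2).
$$
If $x(s_1)>x(t_2)$, the flip is a \emph{toggle} and the new triangles are $(s_1,t_2,d)$ and $(s_2,t_1,d)$. Otherwise it is a \emph{fan}, and they are $(t_2,s_1,d)$ and $(t_1,s_2,d)$. An edge which is tall on both sides can be flipped backward. Rotation by $\pi/2$ exchanges forward and backward flips, and preserves toggles and fans.

\begin{lem}\label{corner}
Let $(\cT_n)_{n\in\ZZ}$ be veering triangulations of $X$, each obtained from the previous one by exchanging the diagonal of a quadrilateral. Assume that all edges have area at least $a>0$, that the widths tend to $0$ as $n\to+\infty$, and that the heights tend to $0$ as $n\to-\infty$. Then every saddle connection has area at least $a$.
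\end{lem}

\begin{proof}
Let $\gamma$ be a saddle connection which is never an edge. Its initial germ lies in a corner of a triangle of each $\cT_n$. If $\gamma$ were vertical, its length would be at least $2\area(\De)/x(w)\geq\sqrt5a/x(w)$ for that triangle, which tends to infinity. Similarly $\gamma$ is not horizontal.

For $n\ll0$ the corner contains a vertical direction, and for $n\gg0$ a horizontal one. No corner of a veering triangle contains both, and consecutive corners are nested. So at some time the corner lies in an open quadrant, say the first. The opposite side then has negative slope, and $xy$ is concave along it. Since $\gamma$ crosses that side, $\area(\gamma)\geq a$.
\end{proof}

\section{A renormalized formula for staircases}\label{sec:formula}

\subsection{Staircases}

Give the indices $0,\dots,m$ the \emph{types} $a$ and $b$ alternately. There are two ways to do so, and we will use both. Every sequence indexed by $\{0,\dots,m\}$ is extended to an even $2m$-periodic sequence on $\ZZ$.

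Let $z_0,\dots,z_m$ be vectors in the upper half plane whose real parts alternate in sign. Let $Q_i$ be the parallelogram spanned by $z_{i-1}$ and $z_i$. Glue by translations the two sides $z_i$ of $Q_i$ to those of $Q_{i+1}$. Glue together the two sides $z_0$ of $Q_1$, and likewise the two sides $z_m$ of $Q_m$. The result is the \emph{staircase} $X(z)\in\cC_m$, whose hyperelliptic involution rotates each $Q_i$ about its center.

When $z_i$ depends only on the type of $i$, the staircase is a degree $m$ cover of a torus, and every preimage of the origin is singular. Its periods are the primitive lattice vectors. Hence $m\cL\subset\cL(\cC_m)$, and by Hall's theorem
\begin{equation}\label{hall}
[6m,+\infty)\subset\cL(\cC_m).
\end{equation}

\begin{lem}\label{period}
Let $z$ and $z'$ define staircases, with $\Re z_i\cdot\Re z'_i<0$ for all $i$, and
$$
z'_i=z_{i-1}+z_i+z_{i+1}\quad(i\text{ of type }a),\qquad z'_j=z'_{j-1}-z_j+z'_{j+1}\quad(j\text{ of type }b).
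$$
Then $X(z)=X(z')$. Flipping the edges of type $a$, and then those of type $b$, turns the triangulation of $X(z)$ by the diagonals $z_{i-1}+z_i$ into the triangulation of $X(z')$ by the diagonals $\pm(z'_i-z'_{i-1})$.
\end{lem}

\begin{proof}
For $i$ of type $a$, the relations give
\begin{equation}\label{diag}
z_i+z_{i\pm1}=z'_i-z_{i\mp1}=z'_{i\mp1}-z'_{i\mp2}.
\end{equation}
So this diagonal slants to the same side as $z_i$, and $z_i$ is wide in its adjacent triangles. Flipping it creates $z'_i$. The new triangles have sides $z_j$, $z'_i-z_j$, $z'_i$ with $j=i\pm1$, and $z_j$ is wide in them. Flipping $z_j$ creates $z'_j$, and triangles with sides $z'_j$, $z'_{j\pm1}$, $z'_j-z'_{j\pm1}$. Throughout, each diagonal \eqref{diag} separates two triangles exchanged by the involution, so at the end these pairs form the parallelograms of $X(z')$. The reflection convention gives the same computation at the two ends.
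\end{proof}

\subsection{The formula}

Define a stochastic matrix $P$ on $\RR^{m+1}$ by
$$
(Ph)_i=\begin{cases}\tau^3h_i+\tau^2(h_{i-1}+h_{i+1})&\text{for $i$ of type }a,\\
\tau^3(h_{i-2}+h_i+h_{i+2})+\tau^4(h_{i-1}+h_{i+1})&\text{for $i$ of type }b.\end{cases}
$$
Let $\delta$ be the vector supported at $0$, with $\delta_0=\ph$ if $0$ has type $a$ and $\delta_0=\tau$ otherwise. A tilde denotes the object obtained by exchanging the types. Constants stand for constant vectors. Put
$$
\langle\xi,\eta\rangle=\sum(\ph\,\xi_i\eta_j+\tau\,\xi_j\eta_i),
$$
where the sum is over the $m$ pairs of adjacent indices in $\{0,\dots,m\}$, with $i$ of type $a$ and $j$ of type $b$. Then
$$
\langle1,1\rangle=M,\qquad\langle\xi,\delta\rangle=\xi_1,\qquad\langle\tilde\delta,\eta\rangle=\eta_1 .
$$

Let $\mathbf k=(k_n)_{n\in\ZZ}$ be non-negative integers. We say that there are $k_n$ \emph{twists} at time $n$. Consider positive vectors satisfying
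\begin{equation}\label{heat}
\eta^{n+1}=P(\eta^n+k_n\eta^n_1\delta),\qquad\xi^{n-1}=\tilde P(\xi^n+k_n\xi^n_1\tilde\delta).
\end{equation}
To a pair $(\xi,\eta)$ and a time $n$, associate the staircase with
$$
z_i=\begin{cases}\big((-1)^n\ph^{-3n}\xi_i,\ \ph^{3n}\eta_i\big)&\text{for $i$ of type }a,\\
\big((-1)^{n+1}\ph^{-3n-1}\xi_i,\ \ph^{3n+1}\eta_i\big)&\text{for $i$ of type }b.\end{cases}
$$
Its area is $\langle\xi,\eta\rangle$. Let $z^{n,-}$ correspond to $(\xi^n+k_n\xi^n_1\tilde\delta,\eta^n)$, and let $z^{n,+}$ correspond to $(\xi^n,\eta^n+k_n\eta^n_1\delta)$. These differ only by $z_0^{n,+}=z_0^{n,-}+k_nz_1$, which is a change of cross-cut in the cylinder $Q_1$. By substitution, \eqref{heat} says exactly that $z^{n,+}$ and $z^{n+1,-}$ are related as in Lemma \ref{period}.

So all these staircases are one surface $X$, and
\begin{equation}\label{area}
\area(X)=\langle\xi^n,\eta^n\rangle+k_n\xi^n_1\eta^n_1\qquad\text{for every }n.
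\end{equation}
Invariance of the area also gives $\langle\tilde P\xi,\eta\rangle=\langle\xi,P\eta\rangle$.

Between two applications of Lemma \ref{period}, exchange the diagonal of each $Q_i$, and make $k_n$ further exchanges in $Q_1$. This yields a bi-infinite sequence of veering triangulations of $X$. We group its edges into \emph{steps}. Step $n$ consists of:
\begin{itemize}
\item the edges $z_i^{n,+}$ with $i\geq1$, of area $\xi^n_i\eta^n_i$;
\item the edges $z_0^{n,-}+jz_1$ with $0\leq j\leq k_n$, of area $(\xi_0^n+(k_n-j)\tilde\delta_0\xi_1^n)(\eta^n_0+j\delta_0\eta_1^n)$;
\item the diagonals $z^{n,+}_{i-1}+z^{n,+}_i$.
\end{itemize}
By \eqref{diag}, the area of a diagonal is an average of two entries of $\xi^{n+1}+k_{n+1}\xi_1^{n+1}\tilde\delta$ times an average of two entries of $\eta^n+k_n\eta_1^n\delta$, with weights $\tau$ and $\tau^2$. Thus the area of any edge $e$ of step $n$ is a bilinear form in $(\xi^{n+1},\eta^n)$ with non-negative coefficients, and
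\begin{equation}\label{edge}
\area(e)\geq\min\xi^{n+1}\cdot\min\eta^n .
\end{equation}

If $\mathbf k$ has finite support, take the solution with $\eta^n=1$ for $n\ll0$ and $\xi^n=1$ for $n\gg0$, and define
$$
F(\mathbf k)=\frac{\area(X)}{\inf_e\area(e)},
$$
where $e$ runs over the edges of all steps.

\begin{prop}\label{formula}
If $\mathbf k$ has finite support then $F(\mathbf k)\in\cL(\cC_m)$.
\end{prop}

\begin{proof}
Repeat the block $(k_n)_{-R\leq n<R}$ periodically. By Perron--Frobenius, \eqref{heat} has a positive solution which is periodic up to scalars. By \eqref{area} the areas of the edges are periodic, so the least one is attained by edges of unbounded height. By Lemma \ref{corner}, the resulting surface $X_R$ satisfies $L(X_R)=\area(X_R)/\min_e\area(e)$.

The matrices $P$ and $\tilde P$ are primitive. So, after normalization, $\eta^{-R}$ and $\xi^R$ tend to $1$ as $R\to\infty$. The area of $X_R$, and the areas of the edges of the steps $-R\leq n<R$, are non-negative bilinear forms in these two vectors. Hence $L(X_R)\to F(\mathbf k)$, and we conclude because the spectrum is closed.
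\end{proof}

With no twist we get $F=M$, and with a single twist $F=M+1$. So both numbers belong to $\cL(\cC_m)$.

\subsection{Heat kernel estimates}

Write $\|h\|=\max|h_i|$ and $|h|_1=m^{-1}\sum|h_i|$. The \emph{mean} $\bar h=\langle1,h\rangle/M$ is preserved by $P$. From now until the end of \S\ref{sec:ray}, $m$ is large.

\begin{lem}\label{spec}
The matrix $P$ has an eigenvalue $\la=1-(2\pi^2/\sqrt5+o(1))m^{-2}$, with an eigenvector $\psi_i=\cos(\pi i/m)+O(m^{-2})$ of mean zero. There is a linear form $\kappa$, with $\kappa(\psi)=1$, $\kappa(h)=O(|h|_1)$ and $\kappa(\delta)\sim2/M$, such that for fixed $c>0$ and all $n\geq cm^2$
\begin{gather*}
P^nh=\bar h+\la^n\kappa(h)\psi+O_c(\la^{3n}|h|_1),\\
P^{n+1}h-P^nh=O_c(m^{-2}\la^n|h|_1),\qquad (P^nh)_m-(P^nh)_{m-1}=O_c(m^{-2}|h|_1).
\end{gather*}
\end{lem}

\begin{proof}
For $0\leq l\leq m/2$ put $\omega=\pi l/m$. Let $V_l$ be spanned by the restrictions of $i\mapsto\cos(\omega i)$ to the two types. Then $\RR^{m+1}=\bigoplus V_l$, and the component of $h$ in $V_l$ is $O(|h|_1)$. For $l<m/2$, the action of $P$ on $V_l$ is conjugate, by $\mathrm{diag}(1,\ph)$, to
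$$
\tau^3\begin{pmatrix}1&\mu\\ \mu&\mu^2-1\end{pmatrix},\qquad\mu=2\cos\omega .
$$
The eigenvalues are $\la_l=\tau^3\exp(\operatorname{arsinh}(\mu^2/2))$ and $-\tau^6/\la_l$. The second ones, and the eigenvalue on the line $V_{m/2}$, have modulus at most $\tau^3$ and are negligible.

We have $\log\la_l=-2\omega^2/\sqrt5+O(\omega^4)$ and $\log\la_l\leq-c'\omega^2$ for some $c'>0$. So, with $\la=\la_1$, we get $\la_l\leq\la^3e^{-c''l^2/m^2}$ for $l\geq2$ and some $c''>0$. Also $1-\la_l=O(\omega^2)$, and the eigenvector of $\la_l$ has entries $(1+O(\omega^2))\cos(\omega i)$. Summing over $l$ gives the three estimates. Finally $\kappa(h)=\langle\tilde\psi,h\rangle/\langle\tilde\psi,\psi\rangle$, and $\langle\tilde\psi,\psi\rangle\sim M/2$.
\end{proof}

Put $\rho_n=P^n\delta$ and $d_n=M\min\rho_n$. Since $\rho_n$ has mean $1/M$, the sequence $d_n$ increases from $d_0=0$ to $1$.

\begin{lem}\label{kernel}
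The minimum of $\rho_n$ is attained at $m-1$ or at $m$. For an absolute constant $C$,
$$
1-C\la^n\leq d_n\leq C(n+1)m^{-2}.
$$
\end{lem}

\begin{proof}
We claim that $\rho_n$ is non-increasing along the indices of each type in $\{0,\dots,m\}$. This holds for $\delta$. The matrix $P$ is a positive combination of sums $h_{i-r}+h_{i-r+2}+\dots+h_{i+r}$ with $r\leq2$. When $i$ is replaced by $i+2\leq m$, such a sum changes by $h_{i+2+r}-h_{i-r}$. This is non-positive, because $i-r$ is at least as close to $2m\ZZ$ as $i+2+r$. The claim follows by induction.

The lower bound for $d_n$ follows from Lemma \ref{spec}, and is trivial for $n\leq m^2$. For the upper bound, normalize $\|\tilde\psi\|=1$. Then $d_n\leq\langle1-\tilde\psi,\rho_n\rangle=1-\la^n\tilde\psi_1$.
\end{proof}

The same statements hold with tildes. Fix an absolute constant $K_0$ such that $d_n>1/2$ and $\tilde d_n>1/2$ for $n\geq K_0m^2$.

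\section{Hall's ray for hyperelliptic components}\label{sec:ray}

Positive constants $K_1,c_1,\gamma,\theta_0,c_0,C_*$ will be chosen in this order, with $K_1$ and $C_*$ large and the others small. Then $m$ is taken large. The letters $C$ and $c$ denote positive constants which depend on none of these, and $C'$ denotes constants which may depend on $c_0$.

\subsection{A first approximation with two events}

Let $1\leq k\leq4m$ and $T\geq T_0:=\lceil c_0m^2\rceil$. Consider $k$ twists at time $0$ and one twist at time $T$. For $0\leq n\leq T$ we have $\eta^n=1+k\rho_n$ and $\xi^n=1+\tilde\rho_{T-n}$, except that $\eta^0=\xi^T=1$. Put
$$
\Pi_n=\Big(1+\frac{kd_n}M\Big)\Big(1+\frac{\tilde d_{T-1-n}}M\Big),\qquad
U(k,T)=\frac{M+1+k(1+\tilde\rho_T(1))}{\min_{0\leq n<T}\Pi_n}.
$$
The numerator is $\area(X)$. By \eqref{edge}, the edges of step $n$ have area at least $\Pi_n$ for $0\leq n<T$, at least $\Pi_0$ for $n<0$, and at least $\Pi_{T-1}$ for $n\geq T$. Hence $F\leq U(k,T)$.

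\begin{lem}\label{coarse}
The following holds.
\begin{enumerate}
\item We have $U(k,T)\to M+k$ as $T\to\infty$, and $U(k,T_0)\geq M+k+1-Cc_0$.
\item We have $|U(k,T+1)-U(k,T)|\leq C'km^{-2}$.
\item We have $U(1,T)\leq M+1+C\la^T$ for $T\geq m^2$.
\item After exchanging the types if necessary, which can be done without changing $U(k,T)$, there are $0\leq n\leq\min(T,K_0m^2+1)$ and $i\in\{m-1,m\}$ such that
$$
\xi^n_i\eta^n_i\leq(1+C'km^{-3})\min\Pi,\qquad k\rho_n(i)\leq C/m .
$$
\end{enumerate}
\end{lem}

\begin{proof}
As $T\to\infty$, the numerator tends to $(M+k)(1+1/M)$ and $\min\Pi$ tends to $1+1/M$. For $T=T_0$ we have $\min\Pi\leq\Pi_0\leq1+Cc_0/M$ by Lemma \ref{kernel}. This proves (1).

When $T$ increases by one, the numerator changes by at most $C'km^{-3}$, and $\min\Pi$ does not decrease. Let $n$ be a minimizing index for $T$. For $T+1$ use the index $n$ if $n\leq T/2$, and $n+1$ otherwise. The factor which changes involves a kernel of age at least $T/2-1$. So by Lemma \ref{spec} the minimum increases by at most $C'km^{-3}$. This proves (2).

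If both $n$ and $T-1-n$ are at least $K_0m^2$, then $d_n+\tilde d_{T-1-n}>1$. Otherwise this sum is at least $1-C\la^T$ by Lemma \ref{kernel}. Since $\tilde\rho_T(1)=1/M+O(\la^T/m)$, we get (3).

For (4), a minimizing index $n$ satisfies $\Pi_n\leq\Pi_0\leq1+1/M$, so $kd_n+\tilde d_{T-1-n}\leq1$. Either $n<K_0m^2$, or else $k=1$ and $T-1-n<K_0m^2$. In the second case exchange the types. This replaces $n$ by $T-1-n$ and preserves $U(1,T)$, because $\tilde\rho_T(1)=\rho_T(1)$. So we may assume $n<K_0m^2$.

If $n\leq T/2$, take $i\in\{m-1,m\}$ minimizing $\rho_n$. Lemmas \ref{spec} and \ref{kernel} give $\tilde\rho_{T-n}(i)\leq\tilde d_{T-1-n}/M+C'm^{-3}$. If $n>T/2$, take $i$ minimizing $\tilde\rho_{T-1-n}$ and use the time $n+1$, for which $\rho_{n+1}(i)\leq d_n/M+C'm^{-3}$. This gives the first inequality in (4), and the second follows from it.
\end{proof}

Now fix a target value $L=M+E$ with $1+C_*m^{-2}\leq E\leq4m$, and set
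$$
\theta=\theta_0\min\{1,2(E-1)\},\qquad\sigma=c_1\theta .
$$
Let $k\geq1$ be the integer with $k<E-\sigma\leq k+1$. If $k\geq2$ then $\theta=\theta_0$. Hence, for $C_*$ and $m$ large, we have in all cases
\begin{equation}\label{small}
C'km^{-2}\leq\sigma,\qquad\gamma\theta\geq Cm^{-2}.
\end{equation}
Let $T\geq T_0$ be least with $U(k,T)\leq L-\sigma$, and write $U=U(k,T)$. We claim that
\begin{equation}\label{U}
L-2\sigma\leq U\leq L-\sigma .
\end{equation}
If $T>T_0$, this follows from Lemma \ref{coarse}(2) and \eqref{small}. If $T=T_0$, Lemma \ref{coarse}(1) gives $U\geq L-\sigma-Cc_0$ and $E\geq2-Cc_0$. Then $\theta=\theta_0$, and it suffices to take $Cc_0\leq c_1\theta_0$.

We keep this pair $(k,T)$, with the types given by Lemma \ref{coarse}(4).

\subsection{Tuning by twists in the remote past}

Let $N=\lceil K_1m^2\rceil$. Twists at times before $-N$ do not change $\xi^n$ for $n\geq-N$. They affect the steps $n\geq-N$ only through $\eta^{-N}$. Let $B$ be the set of vectors $h$ of mean zero with $\|h\|\leq1/m$. For $h\in B$ take $\eta^{-N}=1+h$, and let
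$$
\Phi(h)=\sup\{\area(X)/\area(e):\ e\text{ is an edge of a step }n\geq-N\}.
$$
Each ratio is a quotient of two non-negative linear forms in $1+h$. So $\Phi$ is continuous, the set
$$
\Omega=\{h\in B:\Phi(h)<L\}
$$
is convex, and $\Phi(h)\leq U(1+\|h\|)/(1-\|h\|)$. By \eqref{U} and $L<6.3m$,
\begin{equation}\label{ball}
h\in B,\quad\|h\|\leq\sigma/(20m)\quad\Longrightarrow\quad h\in\Omega .
\end{equation}

Let $S$ be least with $\la^S\leq\theta$. Then $\la^S\geq\theta/2$ and $S\geq m^2$. One twist followed by $R\geq S$ steps sends $1+h$ to a multiple of $1+f_R(h)$, where
$$
f_R(h)=\frac{P^Rh+(1+h_1)(\rho_R-1/M)}{1+(1+h_1)/M}.
$$
Put $\zeta=\theta^2+1/m$. For $h,h+v\in B$, Lemma \ref{spec} gives
\begin{align}
f_R(0)&=\la^R\kappa(\delta)\big(\psi+O(\zeta)\big),\label{f1}\\
f_R(h+v)-f_R(h)&=\la^R\big(\kappa(v)\psi+O(\zeta\|v\|)\big),\label{f2}\\
f_{R+1}(0)-f_R(0)&=O(\la^Rm^{-3}).\label{f3}
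\end{align}
So each $f_R$ is a $1/2$-contraction of $B$, and its image has norm at most $C\theta/m$. Let $h^*=f_S(0)$.

\begin{lem}\label{response}
If $c_1$ is small enough in terms of $K_1$, then $h^*\notin\Omega$.
\end{lem}

\begin{proof}
Take $n$ and $i$ from Lemma \ref{coarse}(4), and let $h=P^Nh^*$. For every $j\geq0$, the vector $P^jh^*$ equals $\la^{S+j}\kappa(\delta)(\psi+O(\zeta))$. Hence $h_1>0$, $\|h\|\leq C\theta/m$, and $(P^nh)_i\leq-c_2\theta/m$, where $c_2>0$ depends only on $K_1$.

Replace $\eta^{-N}=1$ by $1+h^*$. By \eqref{area} at time $0$, the area of $X$ changes by
$$
\langle\tilde\rho_T,h\rangle+k\xi^0_1h_1\geq-\|h\|.
$$
So its relative decrease is at most $C\theta m^{-2}$. The entry $\eta_i^n$ changes by
$$
(P^nh)_i+kh_1\rho_n(i)\leq-c_2\theta/m+C\theta m^{-2},
$$
while $\xi^n_i$ is unchanged. Therefore
$$
\Phi(h^*)\geq U\,(1-C'km^{-3})\Big(1+\frac{c_2\theta}{2m}\Big)\geq U+c_2\theta/2-C'km^{-2}.
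$$
For $c_1\leq c_2/8$, this exceeds $L$ by \eqref{small} and \eqref{U}.
\end{proof}

For a word $W=(R_1,\dots,R_j)$ with all $R_i\geq S$, put $f_W=f_{R_1}\circ\dots\circ f_{R_j}$.

\begin{lem}\label{tune}
There are non-empty words $W$ with $\Phi(f_W(0))<L$ and $\Phi(f_W(0))$ arbitrarily close to $L$.
\end{lem}

\begin{proof}
Among vectors of mean zero, consider the convex cone
$$
\cK_\gamma=\{a\psi+e:\ a\geq0,\ \|e\|\leq\gamma a\},
$$
and write $h\prec h'$ if $h'-h\in\cK_\gamma$. We establish three properties.

\emph{The maps $f_R$ preserve the order.} Take $\gamma$ small, and then $\theta_0$ and $1/m$ small in terms of $\gamma$. For $v=a\psi+e\in\cK_\gamma$ we have $\kappa(v)\geq a/2$ and $\|v\|\leq2a$. So the difference \eqref{f2} lies in $\cK_{\gamma/2}$. Moreover $f_R(0)\in\cK_{\gamma/2}$ by \eqref{f1}. In particular all the points $f_W(0)$ lie in $\cK_\gamma$.

\emph{Consecutive images overlap:} $f_R(0)\prec f_{R+1}(h^*)$. Indeed, by \eqref{f2} we can write $f_{R+1}(h^*)-f_{R+1}(0)=a\psi+e$, with $a\geq c\la^R\theta/m$ and $\|e\|\leq\gamma a/2$. The error \eqref{f3} is at most $\gamma a/2$, by \eqref{small}.

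\emph{If $h=f_W(0)$, $h\prec h'$ and $h'\in\Omega$, then $h\in\Omega$.} We may assume $h'\neq h$. Write $h=a\psi+e$ and $h'-h=a'\psi+e'$ as elements of $\cK_\gamma$. The vector $h''=e-(a/a')e'$ satisfies $\|h''\|\leq2\gamma a\leq C\gamma\theta/m$. For $\gamma$ small in terms of $c_1$, it lies in $\Omega$ by \eqref{ball}. Now $h$ lies on the segment from $h''$ to $h'$, and $\Omega$ is convex.

Call $W$ \emph{good} if $f_W(0)\in\Omega$ and $f_W(h^*)\notin\Omega$. The empty word is good, by \eqref{ball} and Lemma \ref{response}. Let $W$ be good. The point $f_W(f_R(0))$ is outside $\Omega$ for $R=S$, and it is inside $\Omega$ for large $R$, by continuity. So for some $R\geq S$,
$$
f_W(f_R(0))\notin\Omega,\qquad f_W(f_{R+1}(0))\in\Omega .
$$
The first two properties give $f_W(f_R(0))\prec f_W(f_{R+1}(h^*))$. By the third, the latter point is outside $\Omega$. So $W$ followed by $R+1$ is good.

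We obtain good words of every length. For them $\Phi(f_W(0))<L\leq\Phi(f_W(h^*))$, and the distance between the two points tends to $0$.
\end{proof}

\subsection{Control of the remote past}

Given $W=(R_1,\dots,R_j)$, let $\mathbf k_W$ consist of the two events at times $0$ and $T$, together with one twist at each of the times $t_i=-N-R_1-\dots-R_i$. Then $\eta^{-N}$ is a multiple of $1+f_W(0)$.

\begin{lem}\label{past}
For $\mathbf k_W$, every edge $e$ of a step $n<-N$ satisfies $\area(X)/\area(e)\leq L$.
\end{lem}

\begin{proof}
By \eqref{edge} it is enough to bound
$$
G_n=\frac{\area(X)}{\min\xi^{n+1}\cdot\min\eta^n}.
$$
In this proof we rescale $\xi$ and $\eta$ freely. Each $\eta^{t_i}$ is a multiple of $1+O(\theta/m)$. For $t_1\leq n\leq-N$ we have $\xi^n=1+\tilde\rho_{T-n}+k\xi^0_1\tilde\rho_{-n}$, which by Lemma \ref{spec} is a multiple of $1+O(k\la^{|n|}/m)$. By the same lemma, a twist followed by at least $S$ backward steps sends $1+h$, with $\|h\|\leq1/2$, to a multiple of $1+O(\theta(\|h\|+1/m))$. By induction, each $\xi^{t_i}$ is a multiple of $1+O(k\theta/m)$.

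Let $t_1\leq n<-N$. Computing the area at time $t_1$, we get
$$
G_n\leq\frac{M+1}{1+d_{n-t_1}/M}+Ck(\theta+\la^{|n+1|}).
$$
If $n-t_1<K_0m^2$, then $\la^{|n+1|}\leq C\theta$, so $G_n\leq M+1+Ck\theta$. Otherwise $d_{n-t_1}>1/2$, and
$$
G_n\leq M+\tfrac12+Ck(\theta+\la^N)\leq M+k<L,
$$
provided that $K_1$ is large and $\theta_0$ is small.

Let $t_{i+1}\leq n<t_i$. If $\eta^{t_{i+1}}$ and $\xi^{t_i}$ were constant, we would have $G_n\leq U(1,R_{i+1})$. By positivity and Lemma \ref{coarse}(3), we therefore have $G_n\leq M+1+Ck\theta$. Finally, for $n<t_j$ we have $G_n\leq G_{t_j}$.

It remains to check that $1+Ck\theta\leq E$. For $k=1$ this follows from $\theta\leq2\theta_0(E-1)$. For $k\geq2$ it follows from $k<E$. In both cases we only need $\theta_0$ to be small.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{ray}]
For the words of Lemma \ref{tune}, Lemma \ref{past} gives $\Phi(f_W(0))\leq F(\mathbf k_W)\leq L$. By Proposition \ref{formula} and closedness, $L\in\cL(\cC_m)$. So the spectrum contains $[M+1+C_*m^{-2},M+4m]$ for all large $m$. Since $M+4m>6m$, we conclude by \eqref{hall}. For the finitely many remaining $m$, increase $C_*$ and use \eqref{hall} again.
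\end{proof}

\section{Lower bound for spectra}\label{sec:gap}

We have seen that $M$ and $M+1$ belong to $\cL(\cC_m)$. Suppose that $L(Y)<M+1$ for some $Y\in\cC_m$. Let $X$ be a limit point of $\mathcal F_tY$ along times realizing the upper limit in \eqref{vor}. Since $\inf_t|\mathcal F_t\gamma|^2=2\area(\gamma)$, after rescaling we have
$$
\inf_\gamma\area(\gamma)=1,\qquad\area(X)=L(Y)<M+1 .
$$
We must prove that $\area(X)=M$. In any veering triangulation of $X$, the numbers $\ep(\De)$ are non-negative and their sum is less than $2$.

\subsection{Fans and cylinders}

\begin{lem}\label{fan}
In any fan flip of $X$, the sides $t_1$ and $t_2$ are glued to each other.
\end{lem}

\begin{proof}
Let $Q$ be the quadrilateral of the flip. Put $b=x(s_1)+x(s_2)$, $h=y(s_1)+y(s_2)$ and $\varrho^2=x(d)y(w)$. Then $x(w)=b+x(d)$ and $y(d)=h+y(w)$. Hence
$$
2\area(Q)=bh+by(w)+hx(d),\qquad bh\geq4,\qquad\min\{by(w),hx(d)\}\geq1-\varrho^2 .
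$$
If $\varrho<0.3$, then $bh\geq(1-\varrho^2)^2/\varrho^2>9$, so $\area(Q)>\sqrt5+1$, which is impossible. Thus $\varrho\geq0.3$.

Suppose that $t_1\neq t_2$. Because of the signs of their slopes, both border triangles outside $Q$. If these triangles coincide, we may assume that $t_1$ is the wide side and $t_2$ the tall side. Call $e$ the middle side. Then $x(s_2)=x(s_1)+x(e)$ and $y(s_2)=y(s_1)+y(e)$, so $\area(s_2)\geq4$. Lemma \ref{triangle}(3) then gives a triangle with $\ep>2$.

So the two triangles are distinct. By Cauchy--Schwarz,
$$
\area(t_1)\area(t_2)=\prod_{i=1,2}(x(s_i)+x(d))(y(s_i)+y(w))\geq(1+\varrho)^4 .
$$
By Lemma \ref{triangle}(3), their total area is at least $2+2\varrho$. Together with $Q$, we have four triangles of total area at least $4+2\varrho+\max\{0,1-\varrho^2\}>5.5$. This exceeds $2\sqrt5+1$, a contradiction.
\end{proof}

So a fan takes place in a cylinder $Z$, bounded by two saddle connections $c_1,c_2$ with the same period. They are distinct because $m>1$. Write $c$ for either of them, and put
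$$
r=\area(c),\qquad u=\frac{x(d)}{x(c)},\qquad v=\frac{y(w)}{y(c)}.
$$
Measure widths and heights in units of $x(c)$ and $y(c)$. Then $w$, $t_1$, $d$ have sizes $(2+u,v)$, $(1+u,1+v)$, $(u,2+v)$, and $\area(Z)=r(2+u+v)$. Before the flip, both triangles of $Z$ have $\alpha=1+u$.

Set $D=\sqrt5+1-\area(Z)$. For any veering triangulation of the outside of $Z$,
\begin{equation}\label{budget}
\sum_{\De\text{ outside }Z}\ep(\De)<2D .
\end{equation}
In particular $D>0$ and $u+v<2\tau$. Since $\area(w)\geq1$, we have $\area(Z)\geq2+u+1/(2+u)$. This forces $u<1$, and symmetrically $v<1$. So after the fan, flipping $t_1$ is a toggle. It produces the triangles $(c_i,d,d')$, where $d'$ has width $1-u$.

\begin{lem}\label{apriori}
We have $D<1/7$ and $u,v>1/2$.
\end{lem}

\begin{proof}
Flip a widest edge outside $Z$, as long as it is wider than $c$. This stops, because the ratios $\alpha$ are bounded above and below, so each flip lowers the total width by a definite amount. Now each $c_i$ is the wide side of a triangle outside $Z$. One of these two triangles has $\ep<D$. Let its tall side have size $(z,H)$. Then
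$$
rzH\geq1,\qquad H-z\leq r(H-z)<\sqrt5+D .
$$
Flip the corresponding $c_i$. By Lemma \ref{fan} this is a toggle, because $d'$ is interior to $Z$. The new edge has size $(u-z,2+v+H)$, so $ru\geq rz+1/(2+v+H)$.

If $z\leq\tau^2$, then $H\leq\ph^2+D$ and $rz\geq1/H$. If $z>\tau^2$, use that $z+1/(2+v+\sqrt5+D+z)$ increases with $z$. In both cases
\begin{equation}\label{local}
ru\geq\frac1{\ph^2+D}+\frac1{2+v+\ph^2+D}.
\end{equation}
The same holds with $u$ and $v$ exchanged. Add the two inequalities, and use convexity and $u+v<2\tau$:
$$
r(u+v)\geq\frac2{\ph^2+D}+\frac2{2\ph^2+D}\geq3\tau^2-\tfrac52\tau^4D .
$$
Since $r(u+v)=\sqrt5+1-D-2r$, we get
$$
2(r-1)+(1-\tfrac52\tau^4)D\leq2\tau-3\tau^2=0.0901\ldots
$$
So $D<0.142$ and $r<1.046$. Inserting this and $v<1$ in \eqref{local} gives $u>0.51$, and likewise for $v$.
\end{proof}

By \eqref{budget} and Lemma \ref{triangle}(2), two triangles outside $Z$ cannot both have $\alpha\notin(1/2,1)$. In particular every flip outside $Z$ is a toggle.

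\subsection{Generations}

A \emph{generation function} assigns an integer $n(e)$ to each edge, so that in each triangle $n(w),n(s),n(t)$ are consecutive and increasing. The generation of a triangle is that of its middle side. The function extends across a toggle by $n(d)=n(w)+3$.

The wide side of a triangle of least generation is wide on both sides. The tall side of a triangle of greatest generation is tall on both sides. So, if the flips involved are toggles, we can flip such edges until all triangles have the same generation. We call such a triangulation \emph{level}.

\begin{lem}\label{gen}
Every veering triangulation of the outside of $Z$ has a generation function with $n(c_1)=n(c_2)=0$, and
$$
\ph^{n(e)}x(e)\leq x(c)\exp\Big(\sum_{\De\text{ outside }Z}|\log(\alpha(\De)/\tau)|\Big).
$$
\end{lem}

\begin{proof}
Glue $c_1$ to $c_2$. When we cross a triangle from one side to another, the prescribed increment $j$ of $n$ is odd exactly when the slope changes sign. Also, the increment of $\log x$ differs from $-j\log\ph$ by at most $|\log(\alpha/\tau)|$.

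Along a simple closed chain of triangles, the total increment $J$ of $n$ is therefore even. By Lemma \ref{triangle}(1), it satisfies $|J|\log\ph\leq2\ph^2/7<2\log\ph$. So $J=0$, and $n$ exists. The inequality follows by using a simple chain from $c$ to $e$.
\end{proof}

\subsection{There are no fans}

Define the \emph{defect} of a triangle by $a(\De)=x(t)-\tau^2x(w)$. A toggle changes the defects of its two triangles by
\begin{equation}\label{transport}
a_1'=-(\tau a_1+a_2),\qquad a_2'=-(a_1+\tau a_2).
\end{equation}
The inverse map is $a_1=a_1'-\ph a_2'$, $a_2=a_2'-\ph a_1'$. For a triangulation, let $a^+$ and $a^-$ be the sums of the positive and of the negative parts of the defects.

The idea is that after a fan the defects mostly have the same sign, and that \eqref{transport} preserves this property. Shortly before another fan, however, both signs must be present in comparable amounts.

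\begin{prop}\label{nofan}
No flip of a veering triangulation of $X$ is a fan.
\end{prop}

\begin{proof}
Suppose that there is a fan, in a cylinder $Z$. Rotating by $\pi/2$ if necessary, assume $u\leq v$. Then $D\leq2\tau-u-v\leq2(\tau-u)$.

By Lemma \ref{gen}, the outside of $Z$ has a level triangulation of generation $0$. Flip all its wide sides, and triangulate $Z$ by the triangles $(c_i,d,d')$. This gives a level triangulation $\cT_1$ of $X$.

\emph{Step 1: in $\cT_1$ we have $a^-\leq0.41a^+$.} Take $x(c)=1$. Each triangle of $Z$ has defect $\tau-u$, so $a^+\geq D$.

A triangle outside $Z$ with $\nu:=\tau^2-z>0$ has defect $-\nu x(w)$. By \eqref{tri} and the convexity of $1/z-z$,
$$
\ep\geq(\ph^4+1)\nu-\tau^2(p-1).
$$
Outside $Z$, the wide sides of $\cT_1$ are the middle sides of the triangulation of generation $0$. For a triangle with $\ep<2/7$ and middle side of area $r'$, Lemma \ref{triangle}(3) gives $\ep\geq1.3(r'-1)$. Hence $\sum(p-1)\leq2D/1.3$.

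Let $\ep_+$ be the sum of $\ep$ over the triangles outside $Z$ with $z\geq\tau^2$. Using $D<1/7$, we obtain
$$
\sum\nu\leq\frac{2.59D-\ep_+}{7.85}\leq0.33D\,e^{-\ph^2\ep_+}<0.0472 .
$$
In this range of $\nu$ we have $\log(\tau/\alpha)\leq4.5\nu$. By Lemma \ref{gen} and Lemma \ref{triangle}(1), all wide sides outside $Z$ satisfy
$$
x(w)\leq e^{4.5\cdot0.0472+\ph^2\ep_+}\leq1.24\,e^{\ph^2\ep_+}.
$$
So $a^-\leq0.41D$, as claimed.

\emph{Step 2: propagation.} As long as only toggles occur, let $\cT_{j+1}$ be obtained from $\cT_j$ by flipping all wide sides. By \eqref{transport}, $a^+-a^-$ is multiplied by $-\ph$, while $\min(a^+,a^-)$ is multiplied by at most $\ph$. By Step 1, every $\cT_j$ satisfies
\begin{equation}\label{imb}
\min(a^+,a^-)\leq0.7\,|a^+-a^-| .
\end{equation}
The widths decrease while $|a^+-a^-|$ grows exponentially. So some $\cT_J$ admits a fan. Call its cylinder $Z'$, with boundary $c'_1,c'_2$ and parameter $u'$.

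The two triangles of $Z'$ have $\alpha=1+u'>1$ in $\cT_J$. If $J\geq2$, they have $\alpha=1/(2+u')<1/2$ in $\cT_{J-1}$. In $\cT_1$, the triangles of $Z$ have $\alpha=(1-u)/u\in(1/2,1)$, and at most one other triangle has $\alpha\notin(1/2,1)$. Therefore $J\geq3$.

\emph{Step 3: the next fan.} Now take $x(c'_i)=1$, and work in $\cT_{J-1}$. Each triangle of $Z'$ has tall side $c'_i$ and defect $-A$, where
$$
A=\tau^2(3+u')-1>1/3
$$
by Lemma \ref{apriori}. Let $\ep_1$ be the sum of $\ep$ over the two triangles outside $Z'$ which are adjacent to $c'_1$ and $c'_2$. Let $\ep_2$ be the sum over the other triangles outside $Z'$. Then $\ep_1+\ep_2<2/7$.

Every defect equals $\tau x(t)(1-\tau/\alpha)$. Here $x(t)=1$ for the two adjacent triangles, and $x(t)\leq e^{2\ph^2/7}<2.12$ for the others, by Lemma \ref{gen}. By Lemma \ref{triangle}(1), the negative defects of the two adjacent triangles have total size at most $\tau\ep_1$, and those of the others at most $2.12\tau\ep_2$. The positive defects have total size at most $2.12\tau\ph^2\cdot2/7<1<4A$. So in $\cT_{J-1}$
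$$
|a^+-a^-|\leq2A+\tau\ep_1+2.12\tau\ep_2 .
$$

In $\cT_{J-2}$, the quantity $|a^+-a^-|$ is $\tau$ times its value in $\cT_{J-1}$. Applying the inverse of \eqref{transport} at $c'_1$ and $c'_2$ shows that in $\cT_{J-2}$ both $a^+$ and $a^-$ are at least $2A-\ep_1$. So \eqref{imb} gives
$$
2A-\ep_1\leq0.7\tau\,(2A+\tau\ep_1+2.12\tau\ep_2).
$$
It follows that $1.13A\leq1.27(\ep_1+\ep_2)$. The left side exceeds $0.376$ and the right side is less than $0.363$, a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Take a veering triangulation of $X$ invariant under the hyperelliptic involution $\iota$. In the sphere $X/\iota$ there is a single vertex, so each edge is either folded or a separating loop. Hence the adjacency graph of the pairs $\{\De,\iota\De\}$ is a tree, and a generation function exists. This is the only place in this section where hyperellipticity is needed.

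By Proposition \ref{nofan} all flips are toggles, so there are level triangulations $\cT_j$ of every generation $j\in\ZZ$. Put $\xi(e)=\ph^{n(e)}x(e)$. In each triangle, $\xi(w)=\tau\xi(s)+\tau^2\xi(t)$. Let $S_j$ and $E_j$ be the sums of $\xi$ and of $\xi^2$ over the edges of generation $j$. Summing over the triangles of $\cT_j$, we see that $S_j+\tau^2S_{j+1}$ is constant, and that
$$
(E_j+\tau^2E_{j+1})-(E_{j-1}+\tau^2E_j)=\frac{\tau^3}2\sum_{\De\in\cT_j}\big(\xi(s)-\xi(t)\big)^2 .
$$
The first fact shows that $\xi$ is bounded. The second then shows that the right side tends to $0$ as $j\to+\infty$. By connectedness, so does the oscillation of $\xi$ on $\cT_j$. Earlier values of $\xi$ are averages of later ones, so $\xi$ is constant.

Thus $\alpha=\tau$ in every triangle, and symmetrically $\beta=\tau$. All edges then have the same area, which equals $1$ by Lemma \ref{corner}. By \eqref{tri} every triangle has area $\sqrt5/2$, and $\area(X)=m\sqrt5$.
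\end{proof}

\begin{thebibliography}{HLMU}

\bibitem[A]{A} I. Agol: \emph{Ideal triangulations of pseudo-Anosov mapping tori}. Contemp. Math. 560 (2011).

\bibitem[AMU]{AMU} M. Artigiani, L. Marchese, C. Ulcigrai: \emph{The Lagrange spectrum of a Veech surface has a Hall ray}. arXiv:1409.7023.

\bibitem[BoD]{BoD} C. Bonatti, L. J. D\'iaz: \emph{Persistent nonhyperbolic transitive diffeomorphisms}. Ann. of Math. 143 (1996).

\bibitem[BD]{BD} M. Boshernitzan, V. Delecroix: \emph{From a packing problem to quantitative recurrence in $[0,1]$ and the Lagrange spectrum of interval exchanges}. Discrete Analysis 2017:10.

\bibitem[CF]{CF} T. W. Cusick, M. E. Flahive: \emph{The Markoff and Lagrange spectra}. Math. Surveys and Monographs 30, 1989.

\bibitem[DU]{DU} V. Delecroix, C. Ulcigrai: \emph{Diagonal changes for surfaces in hyperelliptic components}. arXiv:1310.1052.

\bibitem[F]{F} S. Ferenczi: \emph{Dynamical generalizations of the Lagrange spectrum}. arXiv:1108.3628.

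\bibitem[FZ]{FZ} S. Ferenczi, L. Q. Zamboni: \emph{Structure of $K$-interval exchange transformations: induction, trajectories, and distance theorems}. J. Anal. Math. 112 (2010).

\bibitem[G]{G} F. Gu\'eritaud: \emph{Veering triangulations and Cannon--Thurston maps}. arXiv:1506.03387.

\bibitem[H]{H} M. Hall: \emph{On the sum and product of continued fractions}. Ann. of Math. 48 (1947).

\bibitem[HLMU]{HLMU} P. Hubert, S. Leli\`evre, L. Marchese, C. Ulcigrai: \emph{The Lagrange spectrum of some square-tiled surfaces}. arXiv:1602.02126.

\bibitem[HMU]{HMU} P. Hubert, L. Marchese, C. Ulcigrai: \emph{Lagrange spectra in Teichm\"uller dynamics via renormalization}. Geom. Funct. Anal. 25 (2015); arXiv:1209.0183.

\bibitem[KZ]{KZ} M. Kontsevich, A. Zorich: \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}. Invent. Math. 153 (2003).

\bibitem[Mo]{Mo} C. G. Moreira: \emph{Geometric properties of the Markov and Lagrange spectra}. Ann. of Math. 188 (2018).

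\end{thebibliography}
\end{document}
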